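\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\defstyle}[1]{\textbf{#1}}
\newcommand{\X}{\mathbb X}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\E}{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{On Unbounded Decision Trees and the Attainability of Stopping Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which stopping sets of a Poisson point process are attainable by a $\mu$-continuous continuous-time decision tree (CTDT). The intensity measure $\mu$ is any locally finite measure, and there is no bound on the number of revealed points. A bounded stopping set is attainable if and only if it almost surely has no deadlock, that is, no finite set of locations which it meets but none of which can be queried first. The same condition decides whether a CTDT that is not $\mu$-continuous is a time-changed exploration process. For arbitrary stopping sets, it is equivalent to attainability by a tree with an almost-everywhere stopping property, and an example shows that this relaxation is needed. A stronger condition characterizes the unbounded stopping sets attainable by a CTDT in the usual sense. We also extend Khezeli's exploration representation to unbounded trees, up to the time at which infinitely many points have been revealed. The exploration is constructed from a first-passage time on finite Boolean cubes.
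\end{abstract}

\section{Introduction}

Let $\Phi$ be a Poisson point process with a locally finite intensity measure $\mu$ on a Borel space $\X$. A stopping set is a region $Z(\Phi)$ that stays the same however $\Phi$ is altered outside it. The region inspected by an algorithm has this property. Last, Peccati and Yogeshwaran~\cite{LPY} model such algorithms by \emph{continuous-time decision trees} (CTDTs), which are increasing families of bounded stopping sets, and use them to prove an OSSS inequality on the Poisson space. They also give a stopping set that is not the output of any $\mu$-continuous CTDT \cite[Example~2]{LPY}. Here, $\mu$-continuity means roughly that the tree makes no jump larger than one location.

Khezeli~\cite[Theorem~1.1]{Kh} represents $\mu$-continuous CTDTs as \emph{exploration processes}, which follow a deterministic schedule and revise it whenever a point is found. For diffuse $\mu$ and for countable $\X$, he also proves attainability for bounded stopping sets with at most one point, and for increasing sequences that gain at most one point per step \cite[Theorems~1.2 and~1.3]{Kh}. Among the questions of \cite[Section~5]{Kh} are the following. Does the representation hold if the sets only have finite measure? Is there a criterion for attainability when several points are revealed? What happens for general $\mu$? Can a stopping set be attained exactly, rather than up to a null set? We answer these four questions.

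Our first result removes boundedness from the representation. A \defstyle{generalized CTDT} is any right-continuous nested family of stopping sets.

\begin{theorem}[Exploration Representation Without Boundedness]
\label{thm:rep}
Let $(Z_t)_{t\ge0}$ be an almost surely $\mu$-continuous generalized CTDT, and let $\zeta:=\sup\{t:\Phi(Z_t(\Phi))<\infty\}$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, for all $t\geq 0$, the set $Z_t(\Phi)\setminus Z_{t-}(\Phi)$ contains at most one point of $\Phi$ outside the atoms of $\mu$.
\item The tree is an exploration process (Definition~\ref{def:exploration}) on $[0,\zeta)$.
\item Almost surely, $\zeta\ge\sup\{t:\mu(Z_t(\Phi))<\infty\}$. In particular, $\zeta=\infty$ if every $Z_t(\Phi)$ has finite measure.
\end{enumerate}
\end{theorem}

Part~(i) holds after $\zeta$ as well. Part~(ii) cannot be extended past $\zeta$, since an exploration process has found only finitely many points at each stage.

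The main result removes $\mu$-continuity. For a configuration $\varphi$, a tuple $\bar x=(x_1,\ldots,x_k)\in\X^k$ and $I\subseteq\{1,\ldots,k\}$, write $\varphi_I:=\varphi+\sum_{i\in I}\delta_{x_i}$. Call $(\varphi,\bar x)$ a \defstyle{deadlock} of a stopping set $Z$ if
\[
\exists i: x_i\in Z(\varphi),\qquad\text{but}\qquad \forall i\ \exists I: x_i\notin Z(\varphi_I).
\]
An algorithm for $Z$ has to query one of the $x_i$, but whichever it queries first may turn out to lie outside $Z$. We say that $Z$ is \defstyle{deadlock-free} if, for every $k$ and $\mu^{\otimes k}$-a.e.\ $\bar x$, the pair $(\Phi,\bar x)$ is almost surely not a deadlock.

In the next statement, a family is \emph{attained} by a tree if it is a time change of the tree up to null sets (Definition~\ref{def:attain}). A \emph{weak CTDT} is required to have the stopping property only for the insertion of a typical point (Definition~\ref{def:weak}).

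\begin{theorem}[Attainability Criterion]
\label{thm:main}
For every generalized CTDT $(Z_t)_{t\ge0}$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Every $Z_t$ is deadlock-free.
\item $(Z_t)_t$ is attained by a $\mu$-continuous weak CTDT.
\end{enumerate}
If, for every $t$, almost surely $\Phi(Z_t(\Phi))<\infty$ or $\mu(Z_t(\Phi))<\infty$, then they are also equivalent to:
\begin{enumerate}[label=(\alph*),start=3]
\item $(Z_t)_t$ is attained by a $\mu$-continuous generalized CTDT that is an exploration process on $[0,\infty)$.
\end{enumerate}
If every $Z_t(\Phi)$ is almost surely bounded, then they are also equivalent to:
\begin{enumerate}[label=(\alph*),start=4]
\item $(Z_t)_t$ is attained by a $\mu$-continuous CTDT at a nondecreasing family of stopping times.
\end{enumerate}
\end{theorem}

A single stopping set is a constant family, and an increasing sequence is a family that is constant on each $[i,i+1)$. In particular, \emph{a bounded stopping set is attainable in the sense of~\cite{Kh} if and only if it is deadlock-free}. The criterion is easy to verify for the sequences considered in~\cite{Kh}, which gives their attainability for every $\mu$.

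\begin{corollary}
\label{cor:one}
Let $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$ be stopping sets such that each $Z_i(\Phi)\setminus Z_{i-1}(\Phi)$ almost surely contains at most one occupied location. Then every $Z_i$ is deadlock-free.
\end{corollary}

One may hope to drop the finiteness assumption in~(c). This is impossible: Example~\ref{ex:infinite} is deadlock-free but is not attained by any $\mu$-continuous generalized CTDT. Attainability by CTDTs can nevertheless be characterized for all stopping sets. Informally, $Z$ is \emph{locally accessible} if a typical location of $Z$ can be reached by safe queries in every finite cube of configurations, and these queries stay in a bounded set that does not depend on the cube (Definition~\ref{def:accessible}).

\begin{theorem}[Unbounded Stopping Sets]
\label{thm:unbounded}
An arbitrary stopping set is attained by a $\mu$-continuous CTDT, at a possibly infinite stopping time, if and only if it is locally accessible.
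\end{theorem}

Two further examples show that the criterion cannot be restricted to tuples of bounded length (Example~\ref{ex:cycle}), and that exact attainability can fail even when only one point is revealed (Example~\ref{ex:exact}).

On a finite Boolean cube, stopping sets correspond to subcube partitions; see \cite{KRS,KS} for their comparison with decision trees, and~\cite{MV} for related questions in multiparameter optimal stopping. The criterion is elementary on a finite cube, where one queries a safe coordinate and repeats. For diffuse $\mu$, there may be no set of positive measure that is safe to query. In the one-point case,~\cite{Kh} overcomes this by extracting a total order from two-point configurations. With more points, the stopping set need not single out an order, and choices made in different cubes need not be compatible. We make the choices canonical by ordering the locations according to the least cost of reaching them, in the spirit of Dijkstra's algorithm and Knuth's generalization of it~\cite{Knuth}. The cost charges both the explored measure and the discovered points. The first charge makes the order insensitive to inserting later points, and the second makes it insensitive to deleting them.

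Section~\ref{sec:clocks} fixes the setting. Theorem~\ref{thm:rep} is proved in Section~\ref{sec:rep}. Section~\ref{sec:attain} contains the examples and the proofs of the attainability results, and Section~\ref{sec:problems} lists what remains open.

\section{On Stopping Sets and Their Clocks}
\label{sec:clocks}

The setting is that of~\cite{Kh,LPY}. Let $(\X,\mathcal X)$ be a Borel space and fix measurable sets $W_n\uparrow\X$. A set is \defstyle{bounded} if it lies in some $W_n$. Let $h(x):=\min\{n:x\in W_n\}$. The measure $\mu\neq0$ is finite on bounded sets, and $\hat\mu$ is its diffuse part. An \emph{atom} always means an atom of $\mu$. Let $\bN$ be the space of counting measures that are finite on bounded sets. We write $x\in\varphi$ if $\varphi(\{x\})>0$, and $0$ for the empty configuration. Fix a measurable $w:\X\to(0,\infty)$ such that $\pi:=w\mu$ is a probability measure. Then $\int w\,d\Phi<\infty$ a.s.

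The words \emph{almost every} and \emph{typical}, applied to $(\varphi,x_1,\ldots,x_k)$, refer to the product $\mathbb M_k$ of the law of $\Phi$ and $\mu^{\otimes k}$. With $\delta_{\bar y}:=\sum_i\delta_{y_i}$, the multivariate Mecke formula \cite[Theorem~4.4]{LP} states that, for measurable $f\geq 0$,
\begin{equation}
\label{eq:mecke}
\E\int f(\Phi-\delta_{\bar y},\bar y)\,\Phi^{(k)}(d\bar y)=\int f\,d\mathbb M_k,
\end{equation}
where $\Phi^{(k)}$ is the $k$-th factorial measure. We mostly use the following consequence.

\begin{lemma}[Finite Changes Preserve Typicality]
\label{lem:typical}
Let $N$ be an $\mathbb M_k$-null set. The following holds for almost every $(\varphi,x_1,\ldots,x_n)$. List the points of $\varphi$, with multiplicity, together with $x_1,\ldots,x_n$. If $\psi$ is obtained from $\varphi$ by deleting finitely many points and inserting some of the $x_i$, and $z_1,\ldots,z_k$ are distinct members of the list that are not used in $\psi$, then $(\psi,\bar z)\notin N$.
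\end{lemma}

\begin{proof}
By~\eqref{eq:mecke}, the deleted points can be treated as additional $x_i$, so we may assume that nothing is deleted. If $j$ points are inserted, then~\eqref{eq:mecke} gives
\[
\int 1_N(\varphi+\delta_{\bar y},\bar z)\,d\mathbb M_{j+k}
=\E\int \Phi^{(j)}(\X^j)\,1_N(\Phi,\bar z)\,\mu^{\otimes k}(d\bar z)=0.\qedhere
\]
\end{proof}

A \defstyle{stopping set}~\cite{LPY} is a map $Z:\bN\to\mathcal X$, with $\{(x,\varphi):x\in Z(\varphi)\}$ measurable, such that $Z(\psi)=Z(\varphi)$ whenever $\psi$ and $\varphi$ agree on $Z(\varphi)$.

\begin{lemma}
\label{lem:blind}
If $Z$ is a stopping set, $x\in Z(\varphi)$, and $\psi$ agrees with $\varphi$ on $Z(\varphi)\setminus\{x\}$, then $x\in Z(\psi)$.
\end{lemma}

\begin{proof}
Let $\chi$ equal $\varphi$ at $x$ and $\psi$ elsewhere. Then $Z(\chi)=Z(\varphi)\ni x$. If $x\notin Z(\psi)$, then also $Z(\chi)=Z(\psi)$, a contradiction.
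\end{proof}

A \defstyle{clock} is a measurable map $T:\X\times\bN\to[0,\infty]$. It defines the right-continuous nested family $Z_t(\varphi):=\{T(\cdot,\varphi)\le t\}$, $0\leq t<\infty$. We put $Z_{t-}:=\{T<t\}$ and $Z_\infty:=\{T<\infty\}$. Conversely, a generalized CTDT has the clock $T(x,\varphi):=\inf\{t:x\in Z_t(\varphi)\}$, which is also used in~\cite{LPY}.

\begin{definition}[CTDT \cite{Kh,LPY}]
A \defstyle{CTDT} is a generalized CTDT such that $Z_t(\varphi)$ is bounded for all $t<\infty$ and all $\varphi$. A clock, or its family, is \defstyle{$\mu$-continuous at $\varphi$} if each set $\{T(\cdot,\varphi)=t\}$, $t<\infty$, is $\hat\mu$-null and contains at most one atom. It is \defstyle{$\mu$-continuous} if this holds at every $\varphi$, and \defstyle{almost surely $\mu$-continuous} if it holds at $\Phi$ a.s.
\end{definition}

By Fubini's theorem, $\mu$-continuity at $\varphi$ implies that
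\begin{equation}
\label{eq:noties}
T(x,\varphi)=T(y,\varphi)<\infty\ \Rightarrow\ x=y,\qquad\text{for $\mu^{\otimes2}$-a.e. }(x,y).
\end{equation}
By Lemma~\ref{lem:blind} and the stopping property, the clock of a generalized CTDT satisfies
\begin{align}
&T(x,\varphi)\text{ does not depend on }\varphi(\{x\}),\label{eq:blind}\\
&T(\cdot,\psi)\wedge t=T(\cdot,\varphi)\wedge t\quad\text{if $\psi=\varphi$ on }\{T(\cdot,\varphi)<t\}.\label{eq:past}
\end{align}
So generalized CTDTs are a special case of the following notion, which is an almost-everywhere analogue of the finitely insertion tolerant sets of~\cite{LM}.

\begin{definition}[Weak CTDT]
\label{def:weak}
A clock $T$ defines a \defstyle{weak CTDT} if, for almost every $(\varphi,x,y)$,
\begin{align}
T(y,\varphi+\delta_y)&=T(y,\varphi),\label{eq:B}\\
T(x,\varphi+\delta_y)\wedge T(y,\varphi)&=T(x,\varphi)\wedge T(y,\varphi).\label{eq:W}
\end{align}
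\end{definition}

\section{On Unbounded Decision Trees}
\label{sec:rep}

This section proves Theorem~\ref{thm:rep}. The next definition adapts \cite[Definition~3.2]{Kh} to unbounded sets. It uses absolute time and allows stages of length zero.

\begin{definition}[Exploration]
\label{def:exploration}
An \defstyle{exploration rule} is a measurable function $u(x,B)\in[0,\infty]$ of a location $x$ and a finite configuration $B$. It is run on $\varphi$ as follows. Put $B_0:=0$ and $\tau_0:=0$. Given $B_i$, let
\[
\tau_{i+1}:=\inf\{u(y,B_i):y\in\varphi-B_i\}.
\]
The explored set at time $t\in[\tau_i,\tau_{i+1})$ is $\{u(\cdot,B_i)\le t\}$. If $\tau_i\le\tau_{i+1}<\infty$ and the infimum is attained at exactly one location $y$, put $B_{i+1}:=B_i+\varphi|_{\{y\}}$. Otherwise, there are no more stages. A generalized CTDT is an \defstyle{exploration process} on $[0,\zeta)$ if, for some rule, almost surely, the explored set is defined and equals $Z_t(\Phi)$ for all $t<\zeta$.
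\end{definition}

\begin{remark}
Two details differ from~\cite{Kh} even for bounded trees, and both changes are needed. Take $W_n=\X$ in the following examples.

First, let $\mu$ be the Lebesgue measure on $[0,1]$ plus an atom at an extra location $a$. Let $Z_t(\varphi)$ be $[0,t\wedge1]$, together with $a$ if $\varphi$ has a point in this interval. This CTDT is $\mu$-continuous, but it reveals $a$ together with the first point of $[0,1]$. So, for mixed measures, the one-by-one assertion of \cite[Theorem~1.1]{Kh} has to be replaced by part~(i) of Theorem~\ref{thm:rep}, and stages of length zero do occur.

Second, sweep $[0,1]\times\{1,2\}$ from left to right, stop at the first occupied abscissa $s$, and omit $(s,2)$ if $(s,1)$ is occupied. This is a $\mu$-continuous CTDT for the length measure, and $Z_s(0)\not\subseteq Z_s(\Phi)$ with positive probability. This is why Definition~\ref{def:exploration} does not add the whole set $\{u(\cdot,B_i)\le\tau_{i+1}\}$ to the explored set at time $\tau_{i+1}$.
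\end{remark}

\begin{lemma}
\label{lem:finite}
Let $(Z_t)_t$ be an almost surely $\mu$-continuous weak CTDT. Almost surely, for all $t$, if $\mu(Z_t(\Phi))<\infty$, then $\Phi(Z_t(\Phi))<\infty$.
\end{lemma}

\begin{proof}
For $r\in\mathbb N$, let $A_r(\varphi)$ be the set of all $x$ such that $T(x,\varphi)<\infty$ and
\[
\mu(\{x\})+\mu\{T(\cdot,\varphi)<T(x,\varphi)\}\le r.
\]
By~\eqref{eq:noties}, up to a null set, $A_r(\Phi)$ lies in the nested union of those $Z_t(\Phi)$ that have measure at most $r$. So $\mu(A_r(\Phi))\le r$ a.s. By~\eqref{eq:B} and~\eqref{eq:W}, for almost every $(\varphi,x)$, one has $x\in A_r(\varphi+\delta_x)$ if and only if $x\in A_r(\varphi)$. Hence~\eqref{eq:mecke} gives $\E\,\Phi(A_r(\Phi))\le r$. Finally, $\mu(Z_t(\Phi))\le r$ implies $Z_t(\Phi)\subseteq A_r(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Part~(iii) is Lemma~\ref{lem:finite}. Let $T$ be the clock. If it is $\mu$-continuous at $\varphi$, then $\hat\mu$-almost no location has the same finite time as one of the countably many atoms and points of $\varphi$. By Lemma~\ref{lem:typical} and~\eqref{eq:blind}, the following holds a.s.\ for every $\psi$ obtained by deleting finitely many points of $\Phi$: the clock is $\mu$-continuous at $\psi$, and
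\begin{equation}
\label{eq:generic}
\parbox{0.8\textwidth}{if $y\in\psi$ is not an atom and $T(y,\psi)=t<\infty$, then $T(z,\psi-\delta_y)\neq t$ for every atom $z$ and every $z\in\psi-\delta_y$.}
\end{equation}
Also, $\Phi$ is a.s.\ simple outside the atoms.

(i). Suppose that $y\ne z$ are points of $\Phi$, not atoms, with the same finite time $t$. Let $\psi:=\Phi-\delta_y-\delta_z$. Then $T(z,\psi)\ge t$ by~\eqref{eq:past}, and $T(z,\psi)=T(z,\Phi-\delta_y)\ne t$ by~\eqref{eq:blind} and~\eqref{eq:generic}. So $z\notin Z_t(\psi)$, and likewise $y\notin Z_t(\psi)$. Hence $Z_t(\Phi)=Z_t(\psi)\not\ni y$, a contradiction.

(ii). We use the rule $u(x,B):=T(x,B)$. List the occupied locations with time less than $\zeta$ as $y_1,y_2,\ldots$, in increasing order of their times $t_1,t_2,\ldots$. By~(i), a tie involves one atom and one other location, and we list the atom second. Put $t_0:=0$ and $B_i:=\Phi|_{\{y_1,\ldots,y_i\}}$. If the list ends with $y_k$, put $t_{k+1}:=\zeta$. If it is infinite, then $t_i\to\zeta$. For $t\in[t_i,t_{i+1})$, the restriction of $\Phi$ to $Z_t(\Phi)$ is $B_i$. So $Z_t(\Phi)=Z_t(B_i)$, and this set contains no point of $\Phi-B_i$.

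It remains to show that, if $y:=y_{i+1}$ exists, then it is the unique minimizer of $T(\cdot,B_i)$ on $\Phi-B_i$, with the value $t:=t_{i+1}$. Let $\psi$ be $\Phi$ with the location $y$ emptied. Then $T(y,\psi)=t$. We claim that $T(z,\psi)>t$ for all $z\in\psi-B_i$. By~\eqref{eq:past}, we only need to exclude $T(z,\psi)=t$. If $y$ is not an atom, this is~\eqref{eq:generic}. If $y$ is an atom and $T(z,\psi)=t$, then $z$ is not an atom, by $\mu$-continuity at $\psi$. Now~\eqref{eq:generic} and~\eqref{eq:past} give $y\notin Z_t(\psi-\delta_z)$. Therefore $Z_t(\Phi-\delta_z)=Z_t(\psi-\delta_z)\ni z$. So $T(z,\Phi)\le t$ and $z$ is listed before $y$, a contradiction.

Thus $B_i$ and $\psi$ agree on $Z_t(\psi)$, and so $Z_s(B_i)=Z_s(\psi)$ for all $s\le t$. Hence $T(y,B_i)=t$, and $T(z,B_i)>t$ for all $z\in\psi-B_i$.
\end{proof}

\section{Characterizing the Attainable Stopping Sets}
\label{sec:attain}

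\subsection{The Definition and Three Examples}

\begin{definition}
\label{def:attain}
A generalized CTDT $(Z_t)_t$ is \defstyle{attained} by a weak CTDT $(\tilde Z_s)_s$ if, for each $t$, there is a measurable $\sigma_t:\bN\to[0,\infty]$ such that
\[
(\mu+\Phi)\bigl(Z_t(\Phi)\,\Delta\,\tilde Z_{\sigma_t(\Phi)}(\Phi)\bigr)=0\quad\text{a.s.}
\]
A stopping set is attained if the corresponding constant family is.
\end{definition}

In \cite[Definition~4.1]{Kh}, the times are also required to be nondecreasing \defstyle{stopping times}, meaning that $\sigma_t(\psi)=\sigma_t(\varphi)$ whenever $\psi=\varphi$ on $\tilde Z_{\sigma_t(\varphi)}(\varphi)$. For CTDTs, this makes no difference.

\begin{lemma}
\label{lem:times}
If $(\tilde Z_s)_s$ is a CTDT, then the $\sigma_t$ in Definition~\ref{def:attain} can be chosen to be stopping times that are nondecreasing in $t$.
\end{lemma}

\begin{proof}
Let $B_s:=\varphi|_{\tilde Z_s(\varphi)}$, so that $\tilde Z_s(\varphi)=\tilde Z_s(B_s)$. Put
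\[
J_t:=\{s<\infty:\mu(Z_t(B_s)\setminus\tilde Z_s(\varphi))=0\},\qquad \tau_t:=\inf J_t.
\]
By boundedness and right-continuity, $B_s$ is constant on a right neighborhood of each time. So $J_t$ is closed under decreasing limits and contains a right neighborhood of each of its elements. Hence $\tau_t=\inf(J_t\cap\mathbb Q)$ is measurable, and $\tau_t\in J_t$ if it is finite. It is nondecreasing in $t$. It is a stopping time because $B_s$ determines whether $s\in J_t$.

Almost surely, if $\sigma_t<\infty$, then $B_{\sigma_t}=\Phi|_{Z_t(\Phi)}$, and so $\sigma_t\in J_t$. Thus $\tau_t\le\sigma_t$. Conversely, fix a rational $s$. Deleting a point outside $\tilde Z_s$ does not change $B_s$. So, by Lemma~\ref{lem:typical}, a.s.\ on the event $s\in J_t$, the null set $Z_t(B_s)\setminus\tilde Z_s(\Phi)$ contains no point of $\Phi$. On this event, $Z_t(\Phi)=Z_t(B_s)$ lies in $\tilde Z_s(\Phi)$ up to a $(\mu+\Phi)$-null set. Letting $s\downarrow\tau_t$ proves the lemma when $\tau_t<\infty$. Otherwise, $\tau_t=\sigma_t$.
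\end{proof}

In the first two examples, $W_n=\X$ for all $n$.

\begin{example}[Long Deadlocks]
\label{ex:cycle}
Let $\X=\mathbb Z/k\mathbb Z$, $k\ge3$, with the counting measure. Put $Z(\varphi):=\X\setminus\{i\}$ if $i+1$ is the unique occupied site of $\X\setminus\{i\}$. There is at most one such $i$. If there is none, put $Z(\varphi):=\X$. This is a stopping set, and $(0,(1,\ldots,k))$ is a deadlock of positive measure.

There is no shorter deadlock. Indeed, suppose that $(\varphi,\bar x)$ is a deadlock whose set of locations $F$ is not all of $\X$. Take $i\in F$ with $i+1\notin F$. Since some $Z(\varphi_I)$ omits $i$, the site $i+1$ is occupied in every $\varphi_I$. Then no site of $F$ other than $i$ can be omitted. So $F=\{i\}$, which contradicts Lemma~\ref{lem:blind}.
\end{example}

\begin{example}[Null Sets Cannot Be Avoided]
\label{ex:exact}
Let $\X=(0,1]$ with the Lebesgue measure, and let
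\[
A(x):=\bigl((0,x]\setminus\{x/2\}\bigr)\cup(\{2x\}\cap\X).
\]
For $x\ne y$, exactly one of $x\in A(y)$ and $y\in A(x)$ holds. So at most one $x$ satisfies $\varphi|_{A(x)}=\delta_x$. Put $Z(\varphi):=A(x)$ for this $x$, and $Z(\varphi):=\X$ if there is none. This stopping set a.s.\ reveals only the leftmost point, if any, and so it is attainable.

Suppose that a $\mu$-continuous CTDT with clock $T$ satisfies $\tilde Z_{\sigma(\Phi)}(\Phi)=Z(\Phi)$ a.s. Then this equality holds at $\delta_x$ for all $x$ in a set $G$ of full measure. Put $f:=T(\cdot,0)$. For $x\in G$,~\eqref{eq:blind} and~\eqref{eq:past} give $f(x)<\infty$ and $\{f<f(x)\}\subseteq A(x)$. Choose $x\in G$ with $x/2\in G$. Every $y\in G\cap(x/2,x)$ satisfies $y\notin A(x/2)$ and $x\notin A(y)$, and we also have $x/2\notin A(x)$. Hence $f(x/2)\le f(y)\le f(x)\le f(x/2)$ for all these $y$, which contradicts $\mu$-continuity.
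\end{example}

The next example combines coupling from the past~\cite{PW} with a symmetry at infinity of the kind found in Tsirelson's equation~\cite{Ts}.

\begin{example}[An Obstruction at Infinity]
\label{ex:infinite}
Let $\X=\{1,2,\ldots\}\times\{0,1\}$, let the bounded sets be the finite ones, and give every site the mass $\log2$. Under the law of $\Phi$, the bits $\omega(n,a):=1_{\{(n,a)\in\varphi\}}$ are independent and fair. A \emph{path} is a binary sequence $(s_n)_{n\ge0}$ with $s_{n-1}=\omega(n,s_n)$ for all $n\geq1$. Level $n$ \emph{merges} if $\omega(n,0)=\omega(n,1)$. If infinitely many levels merge, there is exactly one path. Let $L_0$ and $L_1$ be the unions of the even and of the odd levels. If $\varphi$ has a path $s$ and infinitely many levels of $L_{s_0}$ merge, put
\[
Z(\varphi):=\Gamma\cup L_{s_0},\qquad\text{where }\Gamma=\Gamma(\varphi):=\{(n,s_n):n\ge1\}.
\]
Otherwise, put $Z(\varphi):=\X$. This is a stopping set, since the defining condition is verified on $\Gamma\cup L_{s_0}$.

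It is deadlock-free. Indeed, a typical $\varphi$ has infinitely many merging levels of both parities. Changes on a finite set that misses $\Gamma$ do not affect $Z$. If the finite set meets $\Gamma$, then its site of $\Gamma$ with the largest level remains on the path after all such changes.

Suppose that $Z$ is attained by an almost surely $\mu$-continuous generalized CTDT $(\tilde Z_t)_t$. Let $\rho(\varphi)$ be the first time at which $\tilde Z_t(\varphi)$ meets level $1$, and put $S(\varphi):=\tilde Z_{\rho(\varphi)}(\varphi)$. For typical $\varphi$, we have $\rho<\infty$ and $S(\varphi)\subseteq Z(\varphi)$, since $Z$ meets level $1$. Moreover, $S(\varphi)$ consists of $\tilde Z_{\rho-}(\varphi)$ and one site of level $1$. If $\psi$ differs from $\varphi$ only at level $1$, then it is also typical, and~\eqref{eq:past} and Lemma~\ref{lem:blind} give $S(\varphi)\subseteq S(\psi)\subseteq Z(\psi)$. Such changes preserve $\Gamma$ and produce both values of $s_0$. Hence $\emptyset\neq S(\varphi)\subseteq\Gamma(\varphi)$.

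The bits $s_n$ are independent and fair, because $s_n,s_{n+1},\ldots$ are determined by the levels above $n$. So the law of $s$ is invariant under $s\mapsto1-s$, and there are two typical configurations $\varphi,\varphi'$ with $\Gamma(\varphi)\cap\Gamma(\varphi')=\emptyset$. Let $\chi$ agree with $\varphi$ on $\Gamma(\varphi)$ and with $\varphi'$ on $\Gamma(\varphi')$. The stopping property gives $S(\varphi)=S(\chi)=S(\varphi')$, a contradiction.
\end{example}

\subsection{Routes in Finite Cubes}

We begin with the necessity of the criterion.

\begin{lemma}
\label{lem:necessary}
Let a stopping set $Z$ be attained by an almost surely $\mu$-continuous weak CTDT with clock $T$. For almost every $(\varphi,\bar x)$ such that $Z(\varphi)$ contains some $x_j$, there is an $i$ such that
\[
x_i\in Z(\varphi_I)\quad\text{and}\quad T(x_i,\varphi_I)\le T(x_j,\varphi_I)\qquad\text{for all $I$ and $j$.}
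\]
In particular, $Z$ is deadlock-free.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:typical}, we may apply the almost sure hypotheses at every $\varphi_I$. In particular, $Z(\varphi_I)$ and $\tilde Z_{\sigma(\varphi_I)}(\varphi_I)$ contain the same $x_j$. So $s:=\min_jT(x_j,\varphi)$ is finite. Let it be attained at $i$. By~\eqref{eq:noties}, $s':=\inf\{T(x_j,\varphi):x_j\ne x_i\}>s$.

Insert the points indexed by $I$ one at a time. By~\eqref{eq:W}, inserting a point whose current time is at least $r$ preserves $T(x_j,\cdot)\wedge r$ for all indices $j$ not yet inserted. Taking $r=s$ gives $T(x_j,\varphi_I)\ge s$ for $j\notin I$, and~\eqref{eq:B} extends this to $j\in I$. Taking $r=s'$ gives $T(x_i,\varphi_I)=s$ if no inserted point is located at $x_i$, and~\eqref{eq:B} extends this to every $I$. This proves the inequality.

The set $Z(\varphi_I)$ contains some $x_j$, since otherwise it would equal $Z(\varphi)$. It therefore contains $x_i$, which has the least time.
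\end{proof}

For sufficiency, we measure how hard it is to reach a location. Fix a clock $H$. Given $(x,\varphi)$, integers $m,n\ge1$ and locations $\xi_1,\ldots,\xi_n$, the corresponding \defstyle{frame} is the finite list of the following \defstyle{entries}: the \emph{points} of $\varphi$ in $W_m$ (with multiplicity), the \emph{probes} $\xi_1,\ldots,\xi_n$, and the \emph{target} $x$. Distinct entries may share a location. To \emph{switch} a point is to delete it from $\varphi$, and to switch a probe or the target is to insert it. The \defstyle{height} of a sequence $(e_1,\ldots,e_l)$ of distinct entries is
\[
\max_{j\le l}\ \max_\psi H(e_j,\psi),
\]
where $\psi$ ranges over the configurations obtained from $\varphi$ by switching any set of entries that excludes $e_1,\ldots,e_{j-1}$. A \defstyle{route} is such a sequence that ends with the target. So, along a route of height at most $r$, the earlier answers guarantee that each query lies in $\{H\le r\}$. Two facts are immediate from the definition:
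\begin{enumerate}[label=(H\arabic*)]
\item Removing an entry from the frame and from the sequence, without changing $\varphi$, does not increase the height.
\item The height is unchanged if, keeping the same entries, we replace $\varphi$ by the result of switching an entry other than $e_1,\ldots,e_{l-1}$.
\end{enumerate}

The \defstyle{reach} $R(x,\varphi)$ is the least $r\in[0,\infty]$ such that, for all $m,n$ and $\mu^{\otimes n}$-a.e.\ choice of the probes, there is a route of height at most $r$. It is a countable supremum of essential suprema of jointly measurable functions, and so it is measurable. Clearly $R\ge H$.

\begin{definition}
\label{def:accessible}
For a stopping set $Z$, put $H(x,\varphi):=h(x)$ if $x\in Z(\varphi)$, and $H(x,\varphi):=\infty$ otherwise. We call $Z$ \defstyle{locally accessible} if the reach of $H$ is finite for almost every $(\varphi,x)$ with $x\in Z(\varphi)$.
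\end{definition}

\begin{lemma}
\label{lem:routes}
\begin{enumerate}[label=(\roman*)]
\item If $H$ is the clock of a generalized CTDT $(Z_t)_t$ and every $Z_t$ is deadlock-free, then $R=H$ almost everywhere.
\item A stopping set attained by a $\mu$-continuous CTDT is locally accessible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be deadlock-free and consider a typical frame with $x\in Z(\varphi)$. We build a route greedily. Suppose that $e_1,\ldots,e_{j-1}$ have been chosen and that none of them is the target. Let $\bar z$ list the other entries, and let $\psi$ be $\varphi$ without those entries of $\bar z$ that are points. Some entry of $\bar z$ lies in $Z(\psi)$, since otherwise $Z(\varphi)=Z(\psi)\not\ni x$. By Lemma~\ref{lem:typical}, $(\psi,\bar z)$ is not a deadlock. So some entry of $\bar z$ lies in every $Z(\psi_I)$, and we take it as $e_j$. The frame is finite, so the target is eventually chosen.

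For~(i), apply this to $Z_q$ for rational $q\ge H(x,\varphi)$. The route has height at most $q$, and so $R(x,\varphi)\le q$.

For~(ii), let $T$ be the clock of the attaining tree, and choose each $e_j$ by Lemma~\ref{lem:necessary}. Since $\varphi$ is one of the $\psi_I$, we get $T(e_j,\varphi)\le T(x,\varphi)<\infty$. The set $\{T(\cdot,\varphi)\le T(x,\varphi)\}$ lies in some $W_N$, where $N$ depends only on $(x,\varphi)$. Hence $R(x,\varphi)\le N$.
\end{proof}

\subsection{The First-Passage Clock}

For elements of a totally ordered set, write $a\equiv_t b$ if either $a=b$ or both $a$ and $b$ are larger than $t$. This is an equivalence relation, and it becomes finer as $t$ increases. A clock $T$ is \defstyle{almost predictable} if~\eqref{eq:B} and
\begin{equation}
\label{eq:P}
T(x,\varphi+\delta_y)\equiv_{T(y,\varphi)}T(x,\varphi)
\end{equation}
hold for almost every $(\varphi,x,y)$. This is stronger than~\eqref{eq:W}: a point revealed at time $t$ does not affect which locations are revealed at time $t$. Ties are then harmless, since they can be broken in a fixed order. The next proposition is the main step of the paper.

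\begin{proposition}
\label{prop:clock}
Let $R$ be the reach of a clock $H$. Let $g:\X\to\{0,1,2,\ldots\}$ be measurable and a.s.\ bounded on $\{R(\cdot,\Phi)\le t\}$ for every $t<\infty$. There is an almost predictable clock $T\ge g$ such that $\{T<\infty\}=\{R<\infty\}$ up to a null set. Moreover, there are measurable, a.s.\ finite functions $\sigma_t\ge t$ on $\bN$ such that, for almost every $(\varphi,x)$ and all $t<\infty$,
\begin{equation}
\label{eq:timechange}
R(x,\varphi)\le t\iff T(x,\varphi)\le\sigma_t(\varphi)\iff T(x,\varphi)\le\sigma_t(\varphi+\delta_x).
\end{equation}
\end{proposition}

\begin{proof}
In a frame with $n$ probes, let each probe cost $1/n$, let a point located at $y$ cost $w(y)$, and let the target cost nothing. The cost of a route is the sum of the costs of its entries. For $r<\infty$, let $c^r_{m,n}(x,\varphi;\xi_1,\ldots,\xi_n)$ be the least cost of a route of height at most $r$, or $\infty$ if there is none. By~(H1), it is nondecreasing in $m$. Denote its limit by $c^r_n$. From now on, $\xi_1,\xi_2,\ldots$ are i.i.d.\ with distribution $\pi$.

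\begin{claim}
\label{cl:limit}
For all $r$, $x$ and $\varphi$, the sequence $c^r_n(x,\varphi;\xi_1,\ldots,\xi_n)$ converges a.s.\ to a constant $c^r(x,\varphi)\in[0,\infty]$, which is measurable in $(r,x,\varphi)$. It is infinite if $r<R(x,\varphi)$, and at most $1+\int w\,d\varphi$ otherwise.
\end{claim}

\begin{proof}
Take a route that uses $k$ of the $n\geq 2$ probes, and remove a uniformly chosen probe from the frame. The expected cost of the probes left on the route is $(k-k/n)/(n-1)=k/n$. By~(H1), and letting $m\to\infty$,
\[
\frac1n\sum_{i=1}^n c^r_{n-1}\bigl(x,\varphi;(\xi_j)_{j\le n,\,j\ne i}\bigr)\le c^r_n(x,\varphi;\xi_1,\ldots,\xi_n).
\]
This says that $\E[c^r_{n-1}\mid\mathcal E_n]\le c^r_n$, where $\mathcal E_n$ consists of the events that are invariant under permutations of $\xi_1,\ldots,\xi_n$. So, for each $M$, the sequence $c^r_n\wedge M$ is a bounded reversed supermartingale, and it converges a.s. The limit is constant by the Hewitt--Savage law. Measurability follows from $c^r=\E[\limsup_n c^r_n]$.

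If $r\ge R(x,\varphi)$, then routes of height at most $r$ exist a.s., and each costs at most $1+\int w\,d\varphi$. If $r<R(x,\varphi)$, then, with positive probability, some frame has no such route. By~(H1), neither has any larger frame. So the constant limit is $\infty$.
\end{proof}

In the next two claims, fix $r$, $x$ and $\varphi$, and put
\[
a:=c^r(x,\varphi),\qquad b(y):=c^r(x,\varphi+\delta_y),\qquad d(y):=c^r(y,\varphi).
\]

\begin{claim}
\label{cl:delete}
For every $y$, one has $b(y)\ge\min\{a,\ d(y)+w(y)\}$.
\end{claim}

\begin{proof}
Let $y\in W_m$, and consider a route of height at most $r$ in a frame for $(x,\varphi+\delta_y)$. If it avoids the new point $y$, then, by~(H2) and~(H1), it is a route for $(x,\varphi)$ with the same probes, the same cost and height at most $r$. Otherwise, cut it just after $y$ and remove $x$ from the frame. By~(H2) and~(H1), this gives a route for $(y,\varphi)$ with the same probes and height at most $r$, which is cheaper by at least $w(y)$. So the inequality holds for $c^r_{m,n}$. Let $m\to\infty$ and then $n\to\infty$.
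\end{proof}

\begin{claim}
\label{cl:insert}
For $\mu$-a.e.\ $y$, if $d(y)\ge a$, then $b(y)\le a$.
\end{claim}

\begin{proof}
Fix $\epsilon>0$ and $n\geq2$. Let $a_n:=c^r_n(x,\varphi;\xi_1,\ldots,\xi_n)$. For $i\le n$, let $b_n^i$ and $d_n^i$ be the values of $c^r_{n-1}$ at $(x,\varphi+\delta_{\xi_i})$ and at $(\xi_i,\varphi)$ respectively, computed with the other $n-1$ probes. We show that at most $\epsilon n$ indices $i$ satisfy both
\begin{equation}
\label{eq:bad}
b_n^i>a_n+\tfrac1n\qquad\text{and}\qquad d_n^i>a_n-\epsilon+\tfrac1n.
\end{equation}
We may assume that $a_n<\infty$. Choose $m$ so large that $W_m$ contains the probes and that, for each such $i$,~\eqref{eq:bad} still holds when its left sides are computed with $c^r_{m,n-1}$. In the frame for $(x,\varphi)$, take a route of height at most $r$ and cost at most $a_n$. Note that raising the price of $n-1$ probes from $1/n$ to $1/(n-1)$ adds at most $1/n$ to a cost.

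If the route avoids the probe $\xi_i$, then, by~(H2), it has the same height for $\varphi+\delta_{\xi_i}$. So the first inequality fails. Suppose that the route uses $\xi_i$, but not as one of its last $\lfloor\epsilon n\rfloor$ probes. Cut it just after $\xi_i$, make $\xi_i$ the target, and remove $x$ from the frame. This saves more than $\epsilon n$ probes, and so the second inequality fails. At most $\epsilon n$ indices remain, as claimed.

By exchangeability,~\eqref{eq:bad} holds for $i=1$ with probability at most $\epsilon$. By Claim~\ref{cl:limit} and Fubini's theorem, $(a_n,b_n^1,d_n^1)\to(a,b(\xi_1),d(\xi_1))$ a.s. On the event $\{d(\xi_1)\ge a,\ b(\xi_1)>a\}$, we have $a<\infty$, and~\eqref{eq:bad} holds for $i=1$ and all large $n$. By Fatou's lemma, this event has probability at most $\epsilon$. Let $\epsilon\to0$.
\end{proof}

Order $[0,\infty]^2$ lexicographically, and define the \emph{key}
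\[
K(x,\varphi):=\bigl(R(x,\varphi),\,c^{R(x,\varphi)}(x,\varphi)\bigr)\quad\text{if }R(x,\varphi)<\infty,
\]
and $K(x,\varphi):=(\infty,\infty)$ otherwise. If $\int w\,d\varphi<\infty$, then Claim~\ref{cl:limit} gives
\begin{equation}
\label{eq:keymin}
K(x,\varphi)=\min\{(r,c^r(x,\varphi)):r<\infty,\ c^r(x,\varphi)<\infty\},
\end{equation}
where $\min\emptyset:=(\infty,\infty)$.

\begin{claim}
\label{cl:key}
For almost every $(\varphi,x,y)$, one has $K(x,\varphi+\delta_y)\equiv_{K(y,\varphi)}K(x,\varphi)$.
\end{claim}

\begin{proof}
Write $K_0:=K(x,\varphi)$, $K_1:=K(x,\varphi+\delta_y)$ and $D:=K(y,\varphi)$. It is enough to prove that $K_0\le D$ implies $K_1\le K_0$, and that $K_1\le D$ implies $K_0\le K_1$. The first implication is trivial if $K_0=(\infty,\infty)$, and the second is trivial if $K_1=(\infty,\infty)$.

Suppose that $K_0=(r,a)\le D$ is finite. Then $d(y)\ge a$ by~\eqref{eq:keymin}. Since $r$ does not depend on $y$, Claim~\ref{cl:insert} gives $b(y)\le a$ for almost every such $y$. Hence $K_1\le K_0$ by~\eqref{eq:keymin}.

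Suppose that $K_1=(r,b(y))\le D$ is finite. Then $d(y)\ge b(y)$ by~\eqref{eq:keymin}. Claim~\ref{cl:delete} holds for all $r$ and $y$, and $w(y)>0$, so $a\le b(y)$. Hence $K_0\le K_1$.
\end{proof}

It remains to convert the key into a real number. For measurable $V\subseteq\X$, let $\gamma(V):=\pi(V)+\|g1_V\|_{L^\infty(\mu)}$. Define
\begin{align*}
V(x,\varphi)&:=\{K(\cdot,\varphi)\le K(x,\varphi)\},\\
T(x,\varphi)&:=R(x,\varphi)+\gamma(V(x,\varphi)),\\
\sigma_t(\varphi)&:=t+\gamma(\{R(\cdot,\varphi)\le t\}).
\end{align*}
For typical $\varphi$, the assumption on $g$ implies that $\sigma_t$ is finite and that $T$ is finite exactly where $R$ is. We use the following fact: for every finite measure $\nu$ on $\X$,
\begin{equation}
\label{eq:positive}
\nu(V(x,\varphi))>0\quad\text{for $\nu$-a.e. }x.
\end{equation}
Indeed, if $N$ is the exceptional set, then $\nu(N)^2\le2\int_N\nu(V(x,\varphi))\,\nu(dx)=0$.

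To prove~\eqref{eq:P}, take a typical $(\varphi,y)$ and let $D:=K(y,\varphi)$. By Claim~\ref{cl:key}, for almost every $x$ with $K(x,\varphi)\le D$, inserting $y$ preserves the key of $x$, and it preserves $V(x,\cdot)$ up to a null set. So it preserves $T(x,\cdot)$. For almost every other $x$, and for both $\psi=\varphi$ and $\psi=\varphi+\delta_y$, we have $K(x,\psi)>D$. Then $T(y,\varphi)<\infty$, $R(x,\psi)\ge R(y,\varphi)$, and $V(x,\psi)\supseteq V(y,\varphi)$ up to a null set. Apply~\eqref{eq:positive} at $\psi$ to the restriction of $\pi$ to $\X\setminus V(y,\varphi)$. It shows that $\pi(V(x,\psi))>\pi(V(y,\varphi))$ for almost every such $x$. So $T(x,\psi)>T(y,\varphi)$, and~\eqref{eq:P} is proved.

For~\eqref{eq:timechange}, let $\psi$ be $\varphi$ or $\varphi+\delta_x$. By Claim~\ref{cl:key}, $V(x,\varphi)$ equals $\{K(\cdot,\psi)\le K(x,\varphi)\}$ up to a null set. The latter set is contained in $\{R(\cdot,\psi)\le t\}$ if $R(x,\varphi)\le t$, and contains it if $R(x,\varphi)>t$. So $T(x,\varphi)\le\sigma_t(\psi)$ in the first case and $T(x,\varphi)>\sigma_t(\psi)$ in the second.

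Finally, we change $T$ twice on a null set. By Lemma~\ref{lem:typical}, this affects neither~\eqref{eq:P} nor~\eqref{eq:timechange}. At atoms,~\eqref{eq:B} is the case $x=y$ of~\eqref{eq:P}. At other locations, we enforce it by replacing $T(x,\varphi)$ with $T(x,\varphi|_{\X\setminus\{x\}})$. Applying~\eqref{eq:positive} to the restrictions of $\pi$ to the sets $\{g=n\}$ shows that $T\ge g$ almost everywhere, and we replace $T$ with $T\vee g$.
\end{proof}

\subsection{From Clocks to Decision Trees}

Two tasks remain: to obtain the stopping property at every configuration, and to break ties. Call a clock \defstyle{predictable} if, for all $\varphi,\psi\in\bN$ and $t<\infty$,
\[
\psi=\varphi\text{ on }\{T(\cdot,\varphi)<t\}\quad\Rightarrow\quad \forall x: T(x,\psi)\equiv_tT(x,\varphi).
\]
A predictable clock defines a generalized CTDT. The next lemma is where the finiteness assumptions enter.

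\begin{lemma}
\label{lem:rectify}
Let $T$ be an almost predictable clock with $T(x,\varphi)\ge g(x)$ for all $(x,\varphi)$. Assume that $\Phi(\{T(\cdot,\Phi)\le t\})<\infty$ a.s.\ for every $t<\infty$. Then there is a predictable clock $\tilde T\ge g$ such that, almost surely, $\tilde T(\cdot,\Phi)=T(\cdot,\Phi)$ holds $(\mu+\Phi)$-a.e.
\end{lemma}

\begin{proof}
For a finite configuration $B$, the variable $\liminf_nT(x,B+\Phi|_{\X\setminus W_n})$ is a.s.\ constant, by Kolmogorov's zero-one law. Let $u(x,B)$ be its expectation. This is a measurable function, and $u(x,B)\ge g(x)$.

\emph{The construction.} Given $\varphi$, start with $\theta_0:=-1$ and $E_0:=\emptyset$. At stage $i$, let $B_i:=\varphi|_{E_i}$. Put $u_i(x):=u(x,B_i)$ if $x\notin E_i$ and $u(x,B_i)>\theta_i$, and put $u_i(x):=\infty$ otherwise. If $u_i$ has a finite minimum over the points of $\varphi$, and this minimum is attained at only finitely many of them, call it $\theta_{i+1}$. Otherwise, put $\theta_{i+1}:=\infty$ and let this stage be the last. Put $E_{i+1}:=E_i\cup\{u_i\le\theta_{i+1}\}$ and $\tilde T(\cdot,\varphi):=u_i$ on $E_{i+1}\setminus E_i$. Outside $\bigcup_iE_i$, put $\tilde T(\cdot,\varphi):=\infty$. Every step is measurable, and $\tilde T\ge g$.

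\emph{Predictability.} Let $\psi=\varphi$ on $\{\tilde T(\cdot,\varphi)<t\}$, and suppose that the two runs coincide up to the start of stage $i$. If $\theta_{i+1}(\varphi)<t$, then $\psi=\varphi$ on $E_{i+1}$, and the runs coincide for one more stage. If this is always the case, the two clocks are equal. If $\theta_{i+1}(\varphi)\ge t$, then $\psi=\varphi$ on $\{u_i<t\}$. The configuration on this set decides whether $\theta_{i+1}<t$, so $\theta_{i+1}(\psi)\ge t$ as well. Later stages only assign values larger than $\theta_{i+1}$. So both clocks are $\equiv_t u_i$ outside $E_i$, and they are equal on $E_i$.

\emph{Agreement with $T$.} Call $\psi\le\Phi$ \emph{cofinite} if $\Phi-\psi$ is finite. Almost surely, there is a set $G$ of full $(\mu+\Phi)$-measure such that the following hold for all $x\in G$, all cofinite $\psi$ and all finite $B\le\Phi$:
\begin{enumerate}[label=(\arabic*)]
\item $\psi(\{T(\cdot,\psi)\le t\})<\infty$ for all $t<\infty$;
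\item $u(x,B)=\liminf_nT(x,B+\Phi|_{\X\setminus W_n})$;
\item $T(x,\psi-\delta_y)\equiv_{T(y,\psi)}T(x,\psi)$ for all $y\in\psi$.
\end{enumerate}
The first two follow from Lemma~\ref{lem:typical}, since the lower limit is unaffected by finite changes of $\Phi$. Statement~(3) follows from that lemma,~\eqref{eq:B} and~\eqref{eq:P} when $x$ is a typical location, a deleted point, or $y$ itself. In the remaining case, $\psi=\varphi+\delta_x+\delta_y$ with $(\varphi,x,y)$ typical. By~\eqref{eq:B}, we have to show that $T(x,\varphi)\equiv_sT(x,\varphi+\delta_y)$ for $s:=T(y,\varphi+\delta_x)$. If $T(x,\varphi)\le T(y,\varphi)$, the two sides are equal by~\eqref{eq:P}. Otherwise,~\eqref{eq:P} with $x$ and $y$ exchanged gives $s=T(y,\varphi)$, and~\eqref{eq:P} applies again.

By~(3) and induction, if finitely many points with time at least $t$ are deleted from a cofinite configuration, then the new clock is $\equiv_t$ the old one on $G$. We deduce that, for $t<\infty$ and $B:=\Phi|_{\{T(\cdot,\Phi)<t\}}$,
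\begin{equation}
\label{eq:schedule}
u(x,B)\equiv_tT(x,\Phi)\qquad\text{for all }x\in G.
\end{equation}
To see this, let $\psi$ be $\Phi$ without its finitely many points of time exactly $t$. Then $T(\cdot,\psi)\equiv_tT(\cdot,\Phi)$ on $G$. By~(1), there is a finite $t'>t$ such that $T(y,\psi)\ge t'$ for all $y\in\psi-B$. For large $n$, the configuration $B+\Phi|_{\X\setminus W_n}$ is obtained from $\psi$ by deleting finitely many such points. So its clock is $\equiv_{t'}T(\cdot,\psi)$ on $G$. Since $t'>t$,~(2) gives~\eqref{eq:schedule}.

Now run the construction on $\Phi$, and write $T$ for $T(\cdot,\Phi)$. Suppose that $E_i\cap G=\{T\le\theta_i\}\cap G$ and that $\tilde T=T$ on this set. Let $s$ be the least value of $T$ on $\Phi-B_i$, or $\infty$ if there is no such point. By~\eqref{eq:schedule} for the finite $t\geq0$ in $(\theta_i,s]$, we have $u_i\equiv_sT$ on $G\setminus E_i$. So $\theta_{i+1}=s$, and the hypothesis holds for $i+1$. By~(1), the $\theta_i$ reach or tend to $\infty$. Hence $\tilde T=T$ on $G$.
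\end{proof}

Fix a measurable injection $\iota:\X\to[0,1]$. For a clock $T$, order the locations by the lexicographic order of $(T(x,\varphi),\iota(x))$. Denote this total order by $\preceq_\varphi$, and put
\[
T^*(x,\varphi):=T(x,\varphi)+\pi\{z:z\preceq_\varphi x\},\qquad \lambda_\varphi(t):=t+\pi\{T(\cdot,\varphi)\le t\}.
\]

\begin{lemma}[Breaking Ties]
\label{lem:ties}
The clock $T^*\geq T$ is $\mu$-continuous, and
\begin{equation}
\label{eq:star}
\{T(\cdot,\varphi)\le t\}=\{T^*(\cdot,\varphi)\le\lambda_\varphi(t)\}\qquad\text{for all $\varphi$ and $t<\infty$.}
\end{equation}
If $T$ is predictable (resp.\ almost predictable), then so is $T^*$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:star} is immediate. Let $L$ be a level set of $T^*(\cdot,\varphi)$ with a finite value. If $x\prec_\varphi x'$ belong to $L$, then $\pi\{z:x\prec_\varphi z\preceq_\varphi x'\}=0$. So only a least element of $L$ can be an atom. Also, the triples $x\prec_\varphi z\prec_\varphi x'$ in $L$ form a $\hat\mu^{\otimes3}$-null set. Almost every triple is a permutation of such a triple, so $\hat\mu(L)=0$.

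Suppose that $T(\cdot,\psi)\equiv_tT(\cdot,\varphi)$ on a set $G$ of full $\mu$-measure. If $x\in G$ and $T(x,\varphi)\le t$, then $T^*(x,\psi)=T^*(x,\varphi)$. For the other $x\in G$, both values exceed $\lambda_\varphi(t)=\lambda_\psi(t)$. Hence
\begin{equation}
\label{eq:staragree}
T^*(\cdot,\psi)\equiv_{\lambda_\varphi(t)}T^*(\cdot,\varphi)\quad\text{on }G.
\end{equation}
If $T$ is almost predictable, apply this with $\psi=\varphi+\delta_y$ and $t=T(y,\varphi)$. By~\eqref{eq:B}, we may assume that $y\in G$. Since $\lambda_\varphi(t)\ge T^*(y,\varphi)$, we obtain~\eqref{eq:B} and~\eqref{eq:P} for $T^*$.

If $T$ is predictable, let $\psi=\varphi$ on $\{T^*(\cdot,\varphi)<s\}$. Let $t$ be the infimum of $T(z,\varphi)$ over the locations $z$ at which $\psi$ and $\varphi$ differ. Then~\eqref{eq:staragree} holds with $G=\X$. Each such $z$ satisfies $s\le T^*(z,\varphi)\le\lambda_\varphi(T(z,\varphi))$. By right-continuity, $s\le\lambda_\varphi(t)$, and so $T^*(\cdot,\psi)\equiv_sT^*(\cdot,\varphi)$.
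\end{proof}

\subsection{Proofs of the Attainability Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of~(c) and~(d) implies~(b), and~(b) implies~(a) by Lemma~\ref{lem:necessary}. Assume~(a), and let $H$ be the clock of $(Z_t)_t$. By Lemma~\ref{lem:routes}, $R=H$ almost everywhere. Apply Proposition~\ref{prop:clock} with $g=0$ for~(b) and~(c), and with $g=h$ for~(d). The latter choice is allowed because $\{R\le t\}\subseteq Z_t$. For every $t$, almost surely,
\begin{equation}
\label{eq:attained}
Z_t(\Phi)=\{T(\cdot,\Phi)\le\sigma_t(\Phi)\}\quad\text{up to a $(\mu+\Phi)$-null set.}
\end{equation}
For $\mu$, this is the first equivalence in~\eqref{eq:timechange}. For $\Phi$, note that~\eqref{eq:blind}, \eqref{eq:timechange} and~\eqref{eq:B} give, for almost every $(\varphi,x)$,
\[
x\in Z_t(\varphi+\delta_x)\iff R(x,\varphi)\le t\iff T(x,\varphi+\delta_x)\le\sigma_t(\varphi+\delta_x),
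\]
and apply~\eqref{eq:mecke}.

By Lemma~\ref{lem:ties}, $T^*$ defines a $\mu$-continuous weak CTDT, and it attains $Z_t$ at the time $\lambda_\varphi(\sigma_t(\varphi))$. This proves~(b).

Under the assumption of~(c), Lemma~\ref{lem:finite} for $T^*$ shows that $\Phi(Z_t(\Phi))<\infty$ a.s. Since $\sigma_t\ge t$,~\eqref{eq:attained} shows that Lemma~\ref{lem:rectify} applies. By Lemma~\ref{lem:ties}, the clock $\tilde T^*$ defines a $\mu$-continuous generalized CTDT that attains $(Z_t)_t$. Since $\tilde T^*\ge\tilde T$, this tree has $\zeta=\infty$ a.s., and Theorem~\ref{thm:rep} gives~(c).

For~(d), Lemma~\ref{lem:rectify} applies because $T\ge h$. Since $\tilde T^*\ge h$, the resulting tree is a CTDT. Lemma~\ref{lem:times} provides the stopping times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Necessity is part~(ii) of Lemma~\ref{lem:routes}. Conversely, let $Z$ be locally accessible and let $H$ be as in Definition~\ref{def:accessible}. Since $R\ge H\ge h$, Proposition~\ref{prop:clock} applies with $g=h$. For almost every $(\varphi,x)$, the resulting clock satisfies $T(x,\varphi)<\infty$ if and only if $x\in Z(\varphi)$. By~\eqref{eq:B}, Lemma~\ref{lem:blind} and~\eqref{eq:mecke}, this also holds a.s.\ at the points of $\Phi$. By Lemmas~\ref{lem:rectify} and~\ref{lem:ties}, the clock $\tilde T^*\ge h$ defines a $\mu$-continuous CTDT. It is finite exactly where $\tilde T$ is, so it attains $Z$ at time $\infty$.
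\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
We use induction on $i$, the case $i=0$ being trivial. Take a typical $(\varphi,\bar x)$ such that $Z_i(\varphi)$ contains some $x_j$. If $Z_{i-1}(\varphi)$ contains some $x_j$, then, by induction, one of the $x_j$ lies in $Z_{i-1}(\varphi_I)\subseteq Z_i(\varphi_I)$ for all $I$. Otherwise, let $\psi:=\varphi+\delta_{\bar x}$. Then $Z_{i-1}(\psi)=Z_{i-1}(\varphi)$ contains no $x_j$. Since $\psi$ is typical, $Z_i(\psi)$ contains at most one of the locations $x_j$. It does contain one, say $x$, since otherwise $Z_i(\varphi)=Z_i(\psi)$. Every $\varphi_I$ agrees with $\psi$ on $Z_i(\psi)\setminus\{x\}$, and so $x\in Z_i(\varphi_I)$ by Lemma~\ref{lem:blind}.
\end{proof}

\section{Problems}
\label{sec:problems}

For an arbitrary stopping set, Theorems~\ref{thm:main} and~\ref{thm:unbounded} characterize attainability by $\mu$-continuous weak CTDTs and by $\mu$-continuous CTDTs. We have no criterion for the intermediate class of generalized CTDTs when infinitely many points are revealed. By Example~\ref{ex:infinite}, it would have to involve more than the absence of deadlocks.

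Example~\ref{ex:exact} shows that exact attainability depends on the behavior of the stopping set on null sets of tuples. Which deadlock-free stopping sets satisfy $Z(\Phi)=\tilde Z_\sigma(\Phi)$ a.s.\ for some $\mu$-continuous CTDT?

\end{document}
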